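\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Algebraic Bergman kernels and finite type]{Algebraic Bergman kernels and finite type in $\bC^2$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt, Xiao and Xu proved that if a smoothly bounded pseudoconvex domain in $\bC^2$ has an algebraic Bergman kernel of degree $d$, then its boundary is real algebraic and of finite type at most $2d$. Their proof rests on the microlocal expansion of the kernel due to Hsiao and Savale. We give a short proof of the full theorem in which every estimate for the kernel is derived directly from H\"ormander's $L^2$ theorem and the mean value inequality. The weight that this requires is given by an explicit formula, obtained from a Hartogs figure lying outside the rescaled domain.
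\end{abstract}

\maketitle

\section{Introduction}

The rate at which the Bergman kernel of a pseudoconvex domain blows up reflects the geometry of the boundary. An algebraic function of given degree can blow up only at certain rates, so algebraicity of the kernel restricts that geometry. For example, Ebenfelt, Xiao and Xu \cite{EXX1} showed that a smoothly bounded strongly pseudoconvex domain in $\bC^2$ with algebraic Bergman kernel is biholomorphic to the ball. There are more examples among weakly pseudoconvex domains. By a formula of D'Angelo \cite{DA}, the kernel of the egg domain
\begin{equation}\label{egg}
\{|z|^2+|w|^{2d}<1\},\qquad d\in\mathbb{Z}_+,
\end{equation}
is algebraic of degree $d$, and this domain has boundary points of type $2d$. The main theorem of \cite{EXX2} says that degree $d$ allows no higher type. Our purpose is to give a simpler proof of that theorem.

We first fix the terminology. Points of $\bC^2$ are written $\zeta=(z,w)$, and smooth means $C^\infty$. The Bergman kernel of a bounded domain $\Omega$ is always taken on the diagonal:
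\begin{equation}\label{extremal}
K_\Omega(\zeta)=\sup\bigl\{|f(\zeta)|^2: f \text{ holomorphic on }\Omega,\ \|f\|_{L^2(\Omega)}\le 1\bigr\}.
\end{equation}
We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\begin{defn}[Algebraicity]
A real analytic function $f$ on a domain in $\bR^n$ is \emph{algebraic} if $P(x,f(x))\equiv0$ for some nonzero $P\in\bR[x,Y]$. The least possible degree of $P$ in $Y$ is the \emph{degree} of $f$. A hypersurface is \emph{real algebraic} if it is locally the graph of such a function.
\end{defn}

\begin{defn}[Type]
Let $G\subset\bC^2$ have smooth boundary, and let $\rho$ be a defining function near $\xi\in\partial G$, negative in $G$. The \emph{type} $r(\xi)$ is the supremum of the orders to which $\rho$ vanishes at $\xi$ along nonsingular complex curves through $\xi$.
\end{defn}

In $\bC^2$ this number equals both the D'Angelo type and the commutator type; see \cite{BER}. In particular, the points of finite type form an open subset of $\partial G$. The theorem to be proved is the following.

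\begin{thm}[{\cite[Theorem 1.5]{EXX2}}]\label{main}
Suppose that the Bergman kernel $K$ of a smoothly bounded pseudoconvex domain $G\subset\bC^2$ is algebraic of degree $d$. Then $\partial G$ is real algebraic and of finite type, and
\[
r(\xi)\le 2d\qquad\text{for every }\xi\in\partial G.
\]
\end{thm}

The domains \eqref{egg} show that the bound is sharp. The proof in \cite{EXX2} substitutes into the minimal polynomial of $K$ the asymptotic expansion of Hsiao and Savale \cite{HS}, which comes from a microlocal parametrix for the Szeg\H{o} kernel. Ebenfelt, Ganguly and Xiao \cite{EGX} extended the inequality to Stein spaces by combining the method of \cite{EXX2} with a localization theorem. We shall need only the order of growth of $K$ along a normal line.

\begin{thm}\label{growth}
Let $G\subset\bC^2$ be a smoothly bounded pseudoconvex domain, let $\xi\in\partial G$ have finite type $r$, and let $\nu$ be the outer unit normal at $\xi$. Then
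\[
K_G(\xi-t\nu)\asymp t^{-2-2/r}\qquad\text{as }t\to0^+.
\]
\end{thm}

Theorem \ref{growth} is not new. It follows from the estimates of Catlin \cite{Ca}, and sharper forms are in \cite{BSY,HS}. To quote it would only move the difficulty elsewhere, and our main point is that it has a short direct proof. As in \cite{Ca}, the lower bound comes from a bounded plurisubharmonic weight. Constructing such weights at points of finite type is the hard part of that approach; see \cite{Ca} and also Forn\ae ss and Sibony \cite{FS}. We replace that construction by the following observation.

After rescaling, $G$ is close to a model $\{\Real w+H(z)<0\}$, where $H$ is a homogeneous polynomial that is subharmonic but not harmonic. On the unit circle, $H=m+\Real q$ for a constant $m>0$ and a holomorphic polynomial $q$ with $q(0)=0$. The positivity of $m$ places a Hartogs figure outside the closure of the model, and therefore outside the rescaled domains. As a result, for suitable constants $R,\varepsilon,\tau$, the function
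\[
\max\bigl\{|R-w-q(z)|^{-2}+\varepsilon|z|^2,\ \tau\bigr\}
\]
extends by a constant to the desired weight. No information about the zeros of the Levi form is needed, and we use no peak functions, bumping, subelliptic estimates or localization of the kernel.

Apart from basic facts about the type and the Bergman kernel, the proofs use two classical results.

\begin{quoted}[H\"ormander {\cite[Theorem 2.2.1$'$]{Ho}}]\label{hormander}
Let $\Omega\subset\bC^n$ be a pseudoconvex domain and $c$ a positive continuous function on $\Omega$. Let $\varphi$ be plurisubharmonic on $\Omega$, with complex Hessian $(\varphi_{j\bar k})\ge cI$ in the sense of distributions. If $g$ is a smooth $\dbar$-closed $(0,1)$-form for which the right side below is finite, then there is a smooth function $u$ with $\dbar u=g$ and
\[
\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega c^{-1}|g|^2e^{-\varphi}.
\]
\end{quoted}

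\begin{quoted}[Malgrange {\cite[Chapter VI, Proposition 3.11]{Ma}}; see also {\cite[Theorem 5.5.32]{BER}}]\label{malgrange}
A smooth submanifold of $\bR^n$ that lies in a real analytic set of the same dimension is real analytic.
\end{quoted}

\begin{rmk}
We have not seen the above weight in the literature, although $z\mapsto(z,-m-q(z))$ is simply a Bishop disc \cite{Bi} attached to the model. The remaining steps are known arguments, which we write out in full. Anisotropic rescaling is standard (cf.\ \cite{BSY}), and Lemma \ref{weight lemma} is the unit scale version of \cite[Theorem 6.1]{Ca}. Lemma \ref{blowup} is a weak form of a theorem of Pflug \cite{Pf}, and its proof is a simple instance of Skoda's division method \cite{Sk}. The deduction of algebraicity of $\partial G$ from the blow-up of $K$ follows \cite{EXX1,EXX2}. Claim 2 in Section \ref{sec main} is the easy two-dimensional case of a theorem of Diederich and Forn\ae ss \cite{DF}, and the final step there is the usual Newton polygon argument.
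\end{rmk}

Section \ref{sec growth} contains the proof of Theorem \ref{growth}. Theorem \ref{main} is deduced in Section \ref{sec main}.

\section{Proof of Theorem \ref{growth}}\label{sec growth}

We start with a lemma that turns a weight into a bound for the kernel. It matters that the constant does not depend on the diameter of $\Omega$.

\begin{lemma}\label{weight lemma}
Let $U\subset\bC^2$ be a ball with center $p$ and radius at most $1$, and let $M>0$. Suppose that a bounded pseudoconvex domain $\Omega\supset U$ carries a plurisubharmonic function $v\colon\Omega\to[0,M]$ such that $v-|\zeta|^2$ is plurisubharmonic on $U$. Then $C^{-1}\le K_\Omega(p)\le C$, where $C$ depends only on $U$ and $M$.
\end{lemma}

\begin{proof}
The mean value inequality gives $K_\Omega(p)\le1/\vol(U)$. For the lower bound, assume $p=0$ and fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. The function $\chi\log|\zeta|$ is plurisubharmonic near $0$, smooth away from $0$, and compactly supported. So we can fix $N\ge1$ such that $(N-1)|\zeta|^2+4\chi\log|\zeta|$ is plurisubharmonic. Take $\eta>0$ with $\eta|\zeta|^2\le1$ on $\Omega$, and put
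\[
\varphi=Nv+4\chi\log|\zeta|+\eta|\zeta|^2 .
\]
The complex Hessian of $\varphi$ is at least $\eta I$ on $\Omega$ and at least $(1+\eta)I$ on $U$. Thus Theorem \ref{hormander} applies with some $c$ satisfying $c\ge1$ on the support of $\chi$. It gives $u$ with $\dbar u=\dbar\chi$ and
\[
\int_\Omega|u|^2e^{-\varphi}\le\int_U|\dbar\chi|^2|\zeta|^{-4}=:C_0 .
\]
Near $0$ we have $e^{-\varphi}\asymp|\zeta|^{-4}$, which is not integrable, so $u(0)=0$. Hence $f=\chi-u$ is holomorphic with $f(0)=1$. Since $\varphi\le NM+1$, we have $\|f\|^2_{L^2(\Omega)}\le2\vol(U)+2C_0e^{NM+1}$. Now use \eqref{extremal}.
\end{proof}

Next we recall how the type is read from a defining function. After a translation and a unitary map, we have $\xi=0$ and $\nu=(0,1)$. We may then take $\rho=\Real w+O(|\zeta|^2)$, and Taylor's formula gives
\begin{equation}\label{adapted}
\rho(z,w)=\Real w+\rho(z,0)+O(|zw|+|w|^2).
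\end{equation}
The nonsingular curves along which $\rho$ vanishes to order at least $2$ are the graphs $w=f(z)$ with $f=O(z^2)$. The \emph{shear} $(z,w)\mapsto(z,w-f(z))$ takes such a graph to $\{w=0\}$ and preserves the form \eqref{adapted}.

\begin{lemma}\label{type lemma}
Suppose in \eqref{adapted} that $\rho(z,0)=H(z)+O(|z|^{k+1})$, where $H\ne0$ is a real homogeneous polynomial in $z,\bar z$ of degree $k\ge2$. Then $r(0)=k$ if and only if $H$ is not harmonic.
\end{lemma}

\begin{proof}
The curve $\{w=0\}$ shows that $r(0)\ge k$. On a graph $w=f(z)$ with $f=O(z^2)$ we have $\rho=\Real f+H+O(|zf|+|z|^{k+1})$. This is $O(|z|^{k+1})$ exactly when $f=az^k+O(z^{k+1})$ and $H=-\Real(az^k)$ for some $a\in\bC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
In the coordinates above, choose a graph $w=f(z)$ along which $\rho$ vanishes to order $r$. By truncating its Taylor series, we may take $f$ to be a polynomial. The shear is then an automorphism of $\bC^2$ with Jacobian $1$ that fixes each point $(0,w)$, so it does not change $K_G(0,-t)$. By Lemma \ref{type lemma}, we may therefore assume that
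\begin{equation}\label{normal form}
\rho=\Real w+H(z)+O(|z|^{r+1}+|zw|+|w|^2),
\end{equation}
where $H$ is homogeneous of degree $r$ and not harmonic. For $s>0$ set
\[
G_s=\{(z,w):(sz,s^rw)\in G\},\qquad \rho_s(z,w)=s^{-r}\rho(sz,s^rw),\qquad p=(0,-1).
\]
The transformation law gives $K_{G_s}(p)=s^{2r+2}K_G(0,-s^r)$. Taking $t=s^r$, we see that it suffices to prove
\begin{equation}\label{goal}
K_{G_s}(p)\asymp1\qquad\text{as }s\to0^+.
\end{equation}

\smallskip
\noindent\textbf{Step 1: The model.}
By \eqref{normal form} and Taylor's formula in $s$, the functions $\rho_s$ converge to $\rho_0=\Real w+H(z)$ in $C^2$ on compact sets. Every zero of $\rho_0$ is a limit of zeros of $\rho_s$, so the Levi condition for $G_s$ passes to the limit and gives $\Delta H\ge0$. Let $m$ be the mean of $H$ on the unit circle. Since $\Delta H\not\equiv0$, Green's formula and homogeneity yield
\[
2\pi r\,m=\int_{|z|<1}\Delta H>0 .
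\]
A preliminary dilation of $z$ only multiplies $K_G(0,-t)$ by a constant, so we may assume $m=3$. The restriction of $H$ to the unit circle is a real trigonometric polynomial. Hence there is a holomorphic polynomial $q$ such that
\begin{equation}\label{circle}
q(0)=0\qquad\text{and}\qquad H-\Real q=3\quad\text{on }|z|=1 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: A Hartogs figure outside $G_s$.}
Fix $R\ge2$ such that $R+H-\Real q\ge2$ for $|z|\le1$, and put $h=R-w-q(z)$. Then $(z,h)$ are global holomorphic coordinates on $\bC^2$, we have $h(p)=R+1$, and
\[
\rho_0=(R+H-\Real q)-\Real h .
\]
Consider the compact sets
\[
B=\{|z|\le1,\ |h|\le R+2\},\qquad T=\{\zeta\in B: |z|=1\ \text{ or }\ |h|\le1\}.
\]
On the part of $B$ where $|z|=1$, we have $\rho_0\ge(R+3)-(R+2)=1$ by \eqref{circle}. On the part where $|h|\le1$, we have $\rho_0\ge2-1=1$. So for all small $s$ we have $\rho_s>0$ on $T$, and consequently
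\begin{equation}\label{miss}
|z|<1\quad\text{and}\quad|h|>1\qquad\text{on }G_s\cap B .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The weight.}
Fix $\varepsilon>0$ and $\tau$ with $(R+2)^{-2}+\varepsilon<\tau<(R+1)^{-2}$. The function
\[
\psi=|h|^{-2}+\varepsilon|z|^2
\]
is strictly plurisubharmonic where $h\ne0$. For small $s$, define
\[
v_s=\begin{cases}\max\{\psi,\tau\}&\text{on }G_s\cap B,\\ \tau&\text{on }G_s\setminus B.\end{cases}
\]
By \eqref{miss}, at any point of $G_s\cap\partial B$ we have $|h|=R+2$, and hence $\psi<\tau$. Thus $v_s\equiv\tau$ near such a point, and so $v_s$ is plurisubharmonic on $G_s$. Also $0\le v_s\le2$, again by \eqref{miss}.

The point $p$ is interior to $B$ and satisfies $\rho_0(p)=-1$ and $\psi(p)=(R+1)^{-2}>\tau$. Fix a ball $U\subset B$ centered at $p$ such that $\rho_0<0$, $h\neq0$ and $\psi>\tau$ on $\overline U$. Fix $A>0$ such that $A\psi-|\zeta|^2$ is plurisubharmonic on $U$. For all small $s$ we have $U\subset G_s$ and $v_s=\psi$ on $U$. Lemma \ref{weight lemma} therefore applies with $\Omega=G_s$, $v=Av_s$ and $M=2A$. Since $U$ and $A$ do not depend on $s$, this proves \eqref{goal}.
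\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec main}

Finite type is part of the conclusion of Theorem \ref{main}, so we first need a crude bound that holds at every boundary point.

\begin{lemma}\label{blowup}
Let $G\subset\bC^2$ be a smoothly bounded pseudoconvex domain, and let $\nu$ be the outer unit normal at $\xi\in\partial G$. Then $K_G(\xi-t\nu)\to\infty$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Take $\xi=0$ and $\nu=(0,1)$. Put $\omega=w-t$ and $\delta=(|z|^2+|\omega|^2)^{1/2}$. For small $t$, the ball of radius $t$ about $(0,t)$ misses $G$. So $t\le\delta\le C$ on $G$, where $C$ denotes constants independent of $t$. The form
\[
g=\delta^{-4}(\bar z\,d\bar w-\bar\omega\,d\bar z)
\]
satisfies $|g|=\delta^{-3}$ and $zg=\dbar(\bar\omega/\delta^2)$; in particular, it is $\dbar$-closed. The complex Hessian of $\delta$ is at least $(4\delta)^{-1}I$. Theorem \ref{hormander} with $\varphi=\delta$ gives $u$ with $\dbar u=g$ and
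\[
\int_G|u|^2\le C\int_{\{\delta\ge t\}}\delta^{-5}\le\frac Ct .
\]
Then $f=\bar\omega/\delta^2-zu$ is holomorphic on $G$. Since $\int_G\delta^{-2}\le C$, we have $\|f\|^2_{L^2(G)}\le C/t$, while $|f(0,-t)|=1/(2t)$. By \eqref{extremal}, $K_G(0,-t)\ge1/(Ct)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose real polynomials $\alpha_0,\dots,\alpha_d$ on $\bC^2=\bR^4$, with $\alpha_d\not\equiv0$, such that
\begin{equation}\label{relation}
\sum_{j=0}^d\alpha_jK^j=0\qquad\text{on }G .
\end{equation}

\smallskip
\noindent\textbf{Claim 1.} \emph{The boundary $\partial G$ is real algebraic.}

\smallskip
\noindent\textbf{Proof of Claim 1.}
Divide \eqref{relation} by $K^d$ and approach a boundary point along its normal. Lemma \ref{blowup} shows that $\alpha_d=0$ on $\partial G$. By Theorem \ref{malgrange}, $\partial G$ is real analytic. Locally it is thus the graph of a real analytic function $F$ of three of the real coordinates, and the identity $\alpha_d(x,F(x))\equiv0$ shows that $F$ is algebraic. \qed

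\smallskip
\noindent\textbf{Claim 2.} \emph{Every point of $\partial G$ has finite type.}

\smallskip
\noindent\textbf{Proof of Claim 2.}
The set $S$ of points of infinite type is compact. Suppose that it is nonempty. Fix $a\in\bC^2$ and choose $\xi\in S$ farthest from $a$. Take coordinates at $\xi$ as in \eqref{adapted}, with $\rho=\rho(z,w,\bar z,\bar w)$ a convergent power series. Since $\rho(z,w,0,0)=w/2+O(|\zeta|^2)$, the equation $\rho(z,w,0,0)=0$ defines near $\xi$ a complex curve $\Gamma=\{w=f(z)\}$ with $f=O(z^2)$.

The series $\rho(z,f(z),\bar z,\overline{f(z)})$ contains no pure powers of $z$. Being real, it contains no pure powers of $\bar z$ either. If it were nonzero, its lowest order part would not be harmonic, and Lemma \ref{type lemma}, applied after a local shear, would give $r(\xi)<\infty$. Hence $\Gamma\subset\partial G$, and so $\Gamma\subset S$. But then the strictly subharmonic function $|\zeta-a|^2$ on $\Gamma$ has a maximum at $\xi$, which is impossible. \qed

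\smallskip
It remains to bound $r=r(\xi)$ for a given $\xi\in\partial G$. After a translation and a unitary map, we may assume $\xi=0$ and $\nu=(0,1)$. We restrict \eqref{relation} to the normal line, taking care that it stays nontrivial. Divide all the $\alpha_j$ by the highest power of $\Real z$ that divides each of them. By continuity the relation still holds, and its coefficients now do not all vanish identically on $\{\Real z=0\}$. Restrict to this hyperplane, and repeat the procedure with $\Imaginary z$ and then with $\Imaginary w$. We obtain polynomials $\beta_0(t),\dots,\beta_d(t)$, not all zero, such that
\begin{equation}\label{line}
\sum_{j=0}^d\beta_j(t)\,K(0,-t)^j=0\qquad\text{for small }t>0 .
\end{equation}

For $\beta_j\not\equiv0$, let $n_j$ be its order of vanishing at $0$. By Theorem \ref{growth}, the $j$th term of \eqref{line} has absolute value $\asymp t^{\,n_j-j(2+2/r)}$. The smallest of these exponents must occur at least twice, since otherwise one term would dominate the sum. Hence there are indices $0\le j<k\le d$ with
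\[
(k-j)\Bigl(2+\frac2r\Bigr)=n_k-n_j\in\mathbb{Z}.
\]
Thus $2(k-j)/r$ is a positive integer, and $r\le2(k-j)\le2d$.
\end{proof}

\end{document}
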